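# A short uniform proof of the generalized Borcea–Voisin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dillies computed the orbifold Hodge numbers of the Borcea–Voisin quotients of prime order p and studied their crepant resolutions and mirrors. His proof tabulates ages at isolated fixed points, one prime at a time. We replace the tables by a single instance of the holomorphic Lefschetz formula and a change of variable in a finite sum. This gives one closed formula for all odd primes. The same Lefschetz identity decides when a crepant resolution exists. We also correct three statements of the original paper.

## 1. The theorem

Let p be a prime and ζ = e^{2πi/p}. Let S be a complex K3 surface with an automorphism ρ of order p such that ρ\*ω = ζω. We use the following notation.

- The invariant lattice in H²(S,ℤ) has rank r and discriminant ±pᵃ.
- Each nontrivial eigenspace of H²(S,ℂ) has dimension λ = (22−r)/(p−1).
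- The ζ-eigenspace of H^{1,1} has dimension m. Thus m = λ−1 for odd p, and m = λ−2 = 20−r for p = 2.
- The fixed locus consists of n isolated points and c smooth curves of total genus g. Put u = c + n/2. The Euler number of the fixed locus is e = 2(u−g).

By [AST, Lemma 2.3 and Corollary 2.9],

$$e=2+r-\lambda=24-p\lambda,\qquad g=\frac{\lambda-a}{2},\qquad u=\frac{r+2-a}{2}.\tag{1}$$

The only exception is a free involution, for which r = a = 10 and u = g = 0.

For two such pairs (S₁,ρ₁) and (S₂,ρ₂), the Borcea–Voisin fourfold is

$$Y=(S_1\times S_2)/\langle\gamma\rangle,\qquad \gamma=(\rho_1,\rho_2^{-1}).$$

For p = 3 there is also the threefold Z = (S×E)/⟨(ρ,ζ⁻¹)⟩, where E = ℂ/ℤ[ζ].

Hodge numbers of quotients are those of Chen and Ruan [CR], recalled in §4. Two d-folds V and V′ are *mirror* if h^{i,j}(V) = h^{d−i,j}(V′) for all i, j.

**Theorem 1.**

**(a) Hodge numbers.** *Put D = 0 for p = 2, and for odd p put*

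$$D=2+\frac{p-2}{p}(e_1+e_2)+\frac{(p-1)(p-2)}{12p}\,e_1e_2 .$$

*The Hodge diamond of Y has the usual symmetries. It has h^{0,0} = h^{4,0} = 1, h^{1,0} = h^{2,0} = h^{3,0} = 0, and*

$$\begin{aligned}
h^{1,1}&=r_1+r_2+(p-1)u_1u_2-D,\\
h^{2,1}&=(p-1)(u_1g_2+u_2g_1),\\
h^{3,1}&=m_1+m_2+(p-1)g_1g_2,\\
h^{2,2}&=r_1r_2-2(m_1+m_2)+(p-1)(\lambda_1\lambda_2+2u_1u_2+2g_1g_2)+2D.
\end{aligned}$$

*Its Euler number is χ = (576 + (p²−1)e₁e₂)/p. The threefold Z has h^{1,1} = 7+4r−3a and h^{2,1} = 43−2r−3a.*

**(b) Resolutions.** *Y has a crepant resolution if and only if p = 2, or p = 3 and at least one rᵢ equals 2. In these cases, and for every Z, blowing up the reduced singular locus gives a crepant resolution with the Hodge numbers in (a).*

**(c) Fundamental groups.** *The spaces Y and Z are simply connected, except that π₁(Y) = ℤ/2 when some ρᵢ is a free involution.*

**(d) Mirrors for p = 2.** *The fourfolds with data (r₁,a₁,r₂,a₂) and (20−r₁,a₁,20−r₂,a₂) are mirror. Here free involutions are paired with free ones, and non-free with non-free. A partner of (rᵢ,aᵢ) exists exactly when rᵢ+aᵢ ≤ 20.*

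**(e) Mirrors for odd p.** *For each odd prime p ≤ 19, the family of fourfolds Y is not closed under the mirror relation. Neither is the family of threefolds Z.*

No prime p > 19 occurs. Section 7 deduces two finer statements from (a). For odd p, distinct data give distinct orbifolds, and there is no mirror pair of fourfolds at all.

## 2. Previous work and what is new

**Previous work.** The construction for p = 2 is due to Borcea [Bo] and Voisin [Vo]. Its mirror duality was extended to all dimensions in [CKV]. Theorem 1 is the main result of Dillies [Di], subject to the corrections below.

The threefolds were also treated by Cattaneo and Garbagnati [CG], and Burek [Bu1] shortened their computation. Burek [Bu2] factorizes orbifold Hodge polynomials of products for orders 2, 3, 4 and 6. We use the same kind of factorization. Crepant resolutions of order 3, when one factor has only divisorial fixed components, are due to Cynk and Hulek [CH].

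For fourfolds of arbitrary prime order, the only earlier proof I know is that of [Di]. It starts from the table of local fixed-point types in [AST] and separates the fixed components by codimension. It then computes seven matrices of age counts, of sizes up to 9×9, and evaluates a bilinear form for each prime. The matrix computations are described there as "long and tedious" and are omitted.

**What is new.** The proof of Theorem 1 below uses no table of local types, no age matrices and no prime-by-prime computation. Lemma 3 replaces all seven matrices and yields the closed formula for D. Lemma 4 replaces the table in the proof that crepant resolutions do not exist. The link between sawtooth functions, cotangents and fixed-point formulas that we exploit is classical; see [HZ].

One could also extract D from Batyrev's stringy Libgober–Wood identity [Ba], combined with the comparison between orbifold and stringy Hodge numbers. That would move the work into much deeper theorems, and we use neither.

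**Corrections to [Di].**

1. There a crepant resolution for odd p is said to require p = 3 and r₁ = r₂ = 2. One of the two equalities suffices.
2. The family for p = 2 is said to be closed under the mirror map. Some restriction, as in (d), is needed. Two surfaces with (r,a) = (20,2) give h^{3,1} = 0, so that fourfold has no mirror.
3. Substituting (1) into (a) gives the polynomials of [Di] for p ≤ 11. For p = 13, 17, 19 we obtain (h^{1,1},h^{2,2}) = (260,1084), (136,588), (76,348). The printed values (404,1372), (264,844), (184,564) are those obtained by counting one extra fixed rational curve on each surface. For example, for p = 19 the fixed locus is five points, so χ is 504 and not 936.

**Results quoted.** Besides (1) and the holomorphic Lefschetz formula stated in §3, we use the following.

- *Chowla's theorem* [Ch]. For an odd prime p, the numbers cot(πν/p) with 1 ≤ ν ≤ (p−1)/2 are linearly independent over ℚ.
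- *The Reid–Tai criterion* [Re]. A quotient ℂᵈ/G is terminal if every nontrivial element of the finite group G has age greater than 1.
- *Purity* [KM, Corollary 2.63]. The exceptional locus of a resolution of a ℚ-factorial variety, such as a finite quotient of a smooth variety, has pure codimension one.
- *Armstrong's theorem* [Ar]. If Γ acts properly discontinuously on a simply connected manifold M, then π₁(M/Γ) is Γ modulo the subgroup generated by the elements that have a fixed point.
- *The list of pairs (r,a) that occur* [AST], due to Nikulin for p = 2. It is used only for the existence statements in (d) and (e), and in §7.

## 3. The Lefschetz identity

At a fixed point, dρ has eigenvalues ζ^ν and ζ^{1−ν} for some ν ∈ 𝔽ₚ. Call {ν, 1−ν} the *type* of the point. The point is isolated exactly when ν ≠ 0, 1. In particular n = 0 for p = 2.

Define w: 𝔽ₚ^× → ℤ as follows. For ν ≠ 1, let w(ν) be the total multiplicity of the eigenvalue ζ^ν at the isolated fixed points. Put w(1) = −n.

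The holomorphic Lefschetz formula [AS, Theorem 4.6], with C² = 2g(C)−2 for each fixed curve C, reads

$$1+\zeta^{-1}=\sum_{\text{isolated points}}\frac1{(1-\zeta^{\nu})(1-\zeta^{1-\nu})}+(c-g)\frac{1+\zeta}{(1-\zeta)^2}.$$

For odd p the left side is nonzero, so the fixed locus is nonempty.

Put f(ν) = (1+ζ^ν)/(1−ζ^ν) = i·cot(πν/p). Then

$$f(\nu)+f(1-\nu)=\frac{2(1-\zeta)}{(1-\zeta^\nu)(1-\zeta^{1-\nu})}.$$

Multiply the Lefschetz formula by 2(1−ζ) and use 2(c−g) = e−n. This gives

$$\sum_{\nu\in\mathbb F_p^\times}w(\nu)f(\nu)=2(\zeta^{-1}-\zeta)-e\,f(1).\tag{2}$$

## 4. Hodge numbers: proof of (a)

Write h(V) = Σ h^{i,j}(V) sⁱtʲ and q = st. A linear map with eigenvalues e^{2πiθⱼ}, where 0 ≤ θⱼ < 1, has *age* Σθⱼ. For γ of prime order p acting on X, the orbifold Hodge polynomial of X/⟨γ⟩ is by definition

$$h\big(H^*(X)^\gamma\big)+\sum_{k=1}^{p-1}\ \sum_{W}q^{\operatorname{age}(\gamma^k,W)}\,h(W),$$

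where W runs over the components of the fixed locus. The first term is the *untwisted part* and the double sum is the *twisted part*.

Let B be the odd function on 𝔽ₚ^× given by B(k) = k/p − 1/2 for 1 ≤ k ≤ p−1. Attach to (S,ρ) a polynomial and an odd function:

$$F=u(1+q)+g(s+t),\qquad A(k)=\sum_\nu w(\nu)B(\nu k).$$

**Lemma 2.** *For 1 ≤ k ≤ p−1, summing over the fixed components W of ρ,*

$$\sum_{W}q^{\operatorname{age}(\rho^k,W)}h(W)=q^{k/p}\big(F+A(k)(q-1)\big).$$

*Proof.* The curves have age k/p, so they contribute q^{k/p}(c(1+q) + g(s+t)).

An isolated point of type {ν, 1−ν} has age k/p + 1/2 + ε, where

$$\varepsilon=B(\nu k)+B((1-\nu)k)-B(k).$$

This age lies in (0,2) and is congruent to k/p modulo 1. Hence ε = ±1/2, and therefore q^{1/2+ε} = (1+q)/2 + ε(q−1). The sum of ε over the isolated points is A(k). ∎

Now γᵏ = (ρ₁ᵏ, ρ₂^{p−k}), and ages add on products. So the twisted part of Y is

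$$\begin{aligned}
&\sum_{k=1}^{p-1}q\,\big(F_1+A_1(k)(q-1)\big)\big(F_2-A_2(k)(q-1)\big)\\
&\qquad=(p-1)\,qF_1F_2-q(q-1)^2\sum_kA_1(k)A_2(k).
\end{aligned}\tag{3}$$

The cross terms vanish because A₁ and A₂ are odd. Only one number remains to be found.

**Lemma 3.** *Σₖ A₁(k)A₂(k) = D.*

*Proof.* For p = 2 both sides vanish, so let p be odd. Invert the weights by setting

$$A^*(k)=\sum_\nu w(\nu)B(\nu^{-1}k).$$

The substitution k ↦ k/(μν) in 𝔽ₚ^× gives Σₖ B(μk)B(νk) = Σₖ B(ν⁻¹k)B(μ⁻¹k). By bilinearity,

$$\sum_k A_1(k)A_2(k)=\sum_k A_1^*(k)A_2^*(k).$$

The function A\* can be read off from (2). For a p-th root of unity z ≠ 1 we have Σ_{k=1}^{p−1} k zᵏ = p/(z−1). Hence

$$\sum_kB(\nu^{-1}k)\zeta^k=\sum_kB(k)\zeta^{\nu k}=-\tfrac12f(\nu).$$

Thus (2) says that

$$\sum_kA^*(k)\zeta^k=\zeta-\zeta^{-1}-e\sum_kB(k)\zeta^k.$$

Since ζ, …, ζ^{p−1} are linearly independent over ℚ, it follows that

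$$A^*=\delta-eB,$$

where δ(±1) = ±1 and δ vanishes elsewhere. Finally,

$$\sum\delta^2=2,\qquad \sum\delta B=-\frac{p-2}{p},\qquad \sum B^2=\frac{(p-1)(p-2)}{12p}.$$

Therefore Σ(δ−e₁B)(δ−e₂B) = D. ∎

By Künneth, the untwisted part of Y comes from tensor products of eigenspaces of ρ₁\* and ρ₂\* with equal eigenvalues. The eigenvalue 1 contributes (1+r₁q+q²)(1+r₂q+q²). The other eigenvalues contribute a subspace of H⁴ of dimension (p−1)λ₁λ₂, with h^{4,0} = h^{0,4} = 1 and h^{3,1} = h^{1,3} = m₁+m₂. Adding (3) gives the stated Hodge numbers.

The untwisted Euler number is the average of the Euler numbers of the fixed loci of the p group elements, namely (576 + (p−1)e₁e₂)/p. Setting s = t = −1 in (3) adds (p−1)e₁e₂. This gives χ.

For Z, the untwisted part is (1+rq+q²)(1+q) + s³ + t³ + mq(s+t). Multiplication by ζ^{−k} has three fixed points on E, each of age 1−k/3. By Lemma 2 and the oddness of A, the twisted part is 6qF. So h^{1,1} = r+1+6u and h^{2,1} = m+6g. Substituting (1) completes the proof of (a). ∎

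## 5. Crepant resolutions: proof of (b)

**Lemma 4.** *If ρ₁ and ρ₂ both have isolated fixed points, then they have isolated fixed points of the same type.*

*Proof.* Here p is odd. Put v = w₁−w₂. By (2), Σ v(ν)f(ν) is a rational multiple of f(1). Since f is odd, Chowla's theorem gives v(ν) = v(−ν) for ν ≠ ±1. By the definition of w, also v(ν) = v(1−ν) for ν ≠ 0, 1. Therefore

$$v(\nu)=v(-\nu)=v(\nu+1)\qquad(2\le\nu\le p-2).$$

So v is constant on {2, …, p−1}. After exchanging the surfaces we may assume that this constant is nonnegative. Then every type of isolated point on S₂ also occurs on S₁. ∎

**If n₁n₂ > 0, there is no crepant resolution.** By Lemma 4, γ has an isolated fixed point with weights (ν, 1−ν, −ν, ν−1). Every nontrivial power of γ has age 2 there. By the Reid–Tai criterion, its image is an isolated terminal singular point of Y. (These singularities appear in [MS].)

A crepant resolution would have no exceptional divisor over this point. By purity it would be an isomorphism near the point, which is impossible.

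**When is n = 0?** This always holds for p = 2. If p is odd and n = 0, then (2) gives e = 4cos(2π/p) − 4. This is rational only for p = 3. For p = 3, equation (2) reads 3n = e+6, that is, n = (r−2)/2. So n₁n₂ = 0 exactly in the cases listed in (b).

**If n₁n₂ = 0, one blow-up suffices** (compare [CH]). In these cases, and for Z, the normal weights along a fixed component W are (1,1) for p = 2, and (1,2) or ±(1,1,1) for p = 3. Locally the quotient is the product of W with one of

$$\{xy=z^2\},\qquad\{xy=z^3\},\qquad \mathbb C^3/\mu_3 .$$

Blowing up the origin gives the minimal resolution in the first two cases, and the total space of the canonical bundle of ℙ² in the third. All three are crepant.

The exceptional set over W is, respectively:

- a ℙ¹-bundle;
- two ℙ¹-bundles meeting in a section, one for each normal eigenvalue;
- a ℙ²-bundle.

By additivity of the Hodge–Deligne polynomial, the blow-up adds q·h(W), 2q·h(W) or (q+q²)·h(W) to the untwisted part. These are exactly the twisted contributions of W. ∎

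## 6. Proofs of (c), (d) and (e)

**(c)** The manifold S₁×S₂ is simply connected, and γ has a fixed point unless some ρᵢ is a free involution. The threefold Z is the quotient of S×ℂ by the group generated by the maps (x,z) ↦ (ρx, ζ⁻¹z+ℓ) with ℓ ∈ ℤ[ζ]. Each of these maps has a fixed point. Armstrong's theorem gives both claims. ∎

**(d)** For p = 2 we have D = 0 and λ = m+2, so

$$h^{2,2}=4+r_1r_2+m_1m_2+2u_1u_2+2g_1g_2.$$

By (1), the map (r,a) ↦ (20−r,a) exchanges r with m and u with g. This also holds for a free involution, where r = m and u = g = 0. So the map exchanges h^{1,1} with h^{3,1}, and it fixes h^{2,1} and h^{2,2}. This is the mirror relation.

A partner can exist only if a ≤ 20−r. In that range it does exist, by Nikulin's list [AST, Figure 1]. ∎

**(e)** For each odd p ≤ 19, the pair (r,a) = (23−p, 1) occurs, and it has m = g = 0. It gives a fourfold with h^{3,1} = 0 and, for p = 3, a threefold with h^{2,1} = 0. A mirror would have h^{1,1} = 0, which is impossible for a projective orbifold. ∎

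This completes the proof of Theorem 1.

## 7. Supplement: all coincidences for odd p

The proof of Theorem 1 does not depend on this section. Part (i) below recovers the counts and the distinctness statement of [Di]. For fourfolds, part (ii) goes beyond the argument of [Di], which excludes only mirror maps of the form rᵢ ↦ const − rᵢ.

**Proposition 5.** *Fix an odd prime p.*

*(i) The Hodge diamond of Z determines (r,a). The diamond of Y determines the unordered pair {(r₁,a₁), (r₂,a₂)}, with one exception. For p = 3, the pairs {(8,5),(10,6)} and {(8,7),(10,2)} give the same diamond but non-isomorphic orbifolds. Thus there are 299, 28, 15, 6, 1, 1, 1 fourfold diamonds for p = 3, 5, 7, 11, 13, 17, 19.*

*(ii) No two fourfolds Y and Y′ of order p, equal or not, are mirror. The only mirror relations among the threefolds Z are the self-mirror cases r = 6.*

In terms of (e,g), the list in [AST] is as follows. For p = 3, write e = 3x, so that x = (r−6)/2.

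| x | −2 | −1 | 0 | 1, 2 | 3 | 4, 5, 6 | 7 |
|---|---|---|---|---|---|---|---|
| g | 4, 5 | 3, 4 | 2, 3 | 0, 1, 2, 3 | 0, 1, 2 | 0, 1 | 0 |

| p | (e,g) |
|---|---|
| 5 | (−1,2), (4,0), (4,1), (9,0), (9,1), (14,0), (19,0) |
| 7 | (3,0), (3,1), (10,0), (10,1), (17,0) |
| 11 | (2,0), (2,1), (13,0) |
| 13, 17, 19 | (24−p, 0) |

Put K = g₁g₂, T = e₁g₂+e₂g₁ and Δ = h^{1,1}−h^{3,1}. Since u = g+e/2 and r−m = e−1, Theorem 1(a) gives

$$h^{2,1}=(p-1)\Big(2K+\frac T2\Big),\qquad \Delta=-4+\frac{2(e_1+e_2)}p+\frac{p^2-1}{6p}e_1e_2+\frac{p-1}2T.$$

For p = 3, put σ = x₁+x₂ and P = x₁x₂. Then 3 divides T, and

$$h^{2,1}=4K+T,\qquad h^{3,1}=14-\sigma+2K,\qquad\Delta=-4+2\sigma+4P+T.\tag{4}$$

Primed letters refer to a second orbifold.

*Proof of (i).* The claim for Z is immediate from its two Hodge numbers.

For Y, the Euler number determines e₁e₂. For p ≥ 5 the list shows that this determines {e₁,e₂}.

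For p = 3 we must also recover σ. Suppose that equal diamonds have σ′ > σ. By (4), K′ ≡ K mod 3 and σ′−σ = 2(K′−K). So K′ ≥ K+3 and σ′ ≥ σ+6.

- Suppose P ≠ 0. Two factorizations of P in the range −2 ≤ x ≤ 7 have sums this far apart only if both xᵢ are negative and both xᵢ′ are positive. Then K ≥ 9 ≥ K′, a contradiction.
- Suppose P = 0, and take x₁ = x₁′ = 0. Then x₂′ ≥ 4, so K′ ≤ 3 and K = 0. This forces x₂ ≥ 1, hence x₂′ = 7 and K′ = 0, a contradiction.

So {e₁,e₂} is determined. Then h^{3,1} and h^{2,1} determine K and T.

If e₁ = 0, then g₁ ∈ {2,3}, and K and T determine the data. If e₁e₂ ≠ 0, they determine the sum and product of the slopes gᵢ/eᵢ. An ambiguity then requires two distinct slopes, each occurring for the same two distinct values of e. For a fixed p, the only nonzero slope shared by two values of e is 1/3, for p = 3 and e = 3, 6. Together with slope 0, this gives the stated exception.

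By (1) and n = (r−2)/2, the numbers of fixed curves in the two exceptional pairs are (1,1) and (0,3). So their singular loci have different dimensions. The counts now follow by counting unordered pairs. ∎

*Proof of (ii).* For Z we have h^{1,1}−h^{2,1} = 6(r−6). The mirror relation is therefore equivalent to r′ = 12−r and 2(r−6) = 3(a−a′). Since r and r′ are even and positive, this means r = r′ = 6 and a = a′.

Mirror fourfolds have the same e₁e₂, the same h^{2,1}, and Δ+Δ′ = 0.

Let p ≥ 5. If e₁, e₂ ≥ 2, then Δ ≥ 2(p²−6p+11)/(3p) > 0. If p = 5, e₁ = −1 and e₂ ≥ 4, then Δ = (18e₂−22)/5 − 2g₂ > 0. The remaining case e₁ = e₂ = −1 has Δ = −12, and it is the only case with e₁e₂ = 1. So there is no mirror pair.

Let p = 3, and put βᵢ = 3xᵢ+4gᵢ. By (4), β₁β₂ = 9P+4h^{2,1}. A mirror pair therefore satisfies

$$P=P',\qquad\beta_1\beta_2=\beta_1'\beta_2',\qquad\sigma+\sigma'+P\equiv1\pmod 3,$$

where the congruence is Δ+Δ′ = 0 reduced modulo 3.

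*Case P = 0.* Take x₁ = x₁′ = 0. Then Δ+Δ′ = 0 reads (3g₁+2)x₂ + (3g₁′+2)x₂′ = 8, and each coefficient is 8 or 11. Up to exchanging Y and Y′, it follows that g₁ = 2 and x₂ is odd, while either x₂′ = 0, or g₁′ = 2 and x₂′ is even. So β₁β₂ is 8 times an odd number, whereas 16 divides β₁′β₂′.

*Case P < 0.* Take x₁, x₁′ < 0. Up to exchange, the congruence leaves two possibilities.

- x₁ = x₁′ = −1 and x₂ = x₂′ ∈ {3,6}. Then Δ = (3g₁−2)x₂ − 6 − 3g₂ > 0, and likewise Δ′ > 0.
- (x₁,x₂) = (−1,2) and (x₁′,x₂′) = (−2,1). Then β₁ ∈ {9,13}. It cannot divide β₁′β₂′, because β₁′ ∈ {10,14} and β₂′ ∈ {3,7,11,15}.

*Case P > 0.* By (4) and the list, Δ has the same sign as the xᵢ. So we may assume xᵢ < 0 < xᵢ′. The congruence leaves two possibilities.

- Both xᵢ are −1 and both xᵢ′ are 1. Then β₁β₂ ∈ {81,117,169}, which is not a product of two numbers from {3,7,11,15}.
- Both xᵢ are −2 and both xᵢ′ are 2. Then βᵢ ∈ {10,14} and βᵢ′ ∈ {6,10,14,18}. Equality of the products forces βᵢ′ = βᵢ after reordering. So gᵢ′ = gᵢ−3, which gives Δ+Δ′ = −12.

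Every case is contradictory. ∎
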